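\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\av}{\mathbf a}
\newcommand{\bv}{\mathbf b}
\newcommand{\cv}{\mathbf c}
\newcommand{\dv}{\mathbf d}
\newcommand{\BB}{\mathsf B}
\newcommand{\PP}{\mathsf P}
\newcommand{\St}{\mathsf S}
\newcommand{\MM}{\mathsf M}
\newcommand{\Pyr}{\operatorname{Pyr}}
\newcommand{\Prism}{\operatorname{Prism}}
\newcommand{\rank}{\operatorname{rank}}

\title{Upper bounds for the cd-index of Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reading conjectured that the cd-index of a Bruhat interval $[u,v]$ with $l(u)=k$ and $l(v)=d+k+1$ is at most that of a dual stacked $d$-polytope with $d+k+1$ facets. We show that this holds if and only if $d\le3$, or $k=0$, or $k=1$ and $d\le6$.

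We prove two bounds which hold for all intervals in all Coxeter groups. The first is a bound by the dual of a cyclic polytope. It is attained in every coefficient whose monomial begins with sufficiently many $\cv$'s. The second gives the exact order of growth in $k$ of the maximum of every coefficient. In particular, the largest interval of a fixed rank $r$ has $\Theta(k^{\lfloor r/3\rfloor})$ elements. We also show that the cd-indices of intervals in symmetric groups span all cd-polynomials over the integers, answering a question of Reading.
\end{abstract}

An interval $[u,v]$ in the Bruhat order of a Coxeter group is an Eulerian poset, so its flag numbers are recorded by its \emph{cd-index} $\Phi_{[u,v]}$, a polynomial in non-commuting variables $\cv$ and $\dv$. For $d\ge2$ and $k\ge0$, let $\MM(d,k)$ be the coefficientwise maximum of $\Phi_{[u,v]}$ over all Coxeter groups and all $u\le v$ with $l(u)=k$ and $l(v)=d+k+1$. We write $r=d+1$ for the rank of the interval and $n=d+k+1$ for the length of $v$.

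Reading \cite{Reading} found a recursion for $\Phi_{[u,v]}$ and used it to bound the cd-index of a lower interval by that of a simplex. The bound assumed non-negativity of the cd-index, which Karu \cite{Karu} later proved. This determines $\MM(d,0)$. For general $k$, Reading constructed an interval which is the face lattice of a dual stacked $d$-polytope with $n$ facets. He conjectured that its cd-index $\St(d,k)$ equals $\MM(d,k)$ \cite[Conjecture~7.3]{Reading}. He also proved that the cd-indices of Bruhat intervals span all cd-polynomials, and asked whether finite Coxeter groups, or even symmetric groups, suffice.

Other bounds are known for special classes of intervals. Gao and Gui \cite{GaoGui} proved that an interval which is a lattice is the face lattice of a polytope, so the upper bound theorem of Billera and Ehrenborg \cite{BE} applies to such intervals. Intervals of a fixed rank have bounded size in finite Coxeter groups, by Dyer \cite{Dyer91}, and in affine Coxeter groups, by Barkley and Gaetz \cite{BG}. Barkley and Gaetz also show that this fails in every other irreducible Coxeter group.

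We decide Reading's conjecture for every pair $(d,k)$. It is true when $d\le3$, when $k=0$, and when $k=1$ and $d\le6$, and it is false in all other cases (Theorem~\ref{range}). The bound for lower intervals does extend to all intervals if stacked polytopes are replaced by cyclic polytopes (Theorem~\ref{cyclic}). This gives the exact coefficients of $\MM(d,k)$ in a stable range (Theorem~\ref{stable}).

For fixed $d$, the conjecture predicts that $\MM(d,k)$ grows linearly in $k$, while the cyclic polytope allows growth of order $k^{\lfloor d/2\rfloor}$. Theorem~\ref{growth} gives the true order for each coefficient. For $w=\cv^{j_0}\dv\cv^{j_1}\cdots\dv\cv^{j_p}$ with $p\ge1$, the coefficient of $w$ in $\MM(d,k)$ is $\Theta(k^{e(w)})$, where
\begin{equation}\label{exponent}
\begin{split}
e(w)&=\min\{\lfloor r/3\rfloor,\ r-\lambda(w)\},\\
\lambda(w)&=\max\{j_0+2,\ j_1+3,\ \dots,\ j_{p-1}+3,\ j_p+2\}.
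\end{split}
\end{equation}
The implied constants depend only on $d$; we do not determine their best values. Finally, Theorem~\ref{span} answers the question about symmetric groups.

The paper is organized as follows. Section~\ref{pre} collects the results we quote. Section~\ref{tri} proves the bound by cyclic polytopes, and Section~\ref{conj} settles the conjecture. Section~\ref{prefix} bounds the number of prefixes of one element which lie just below another. Section~\ref{chains} uses that bound to count maximal chains, and Section~\ref{orders} deduces the orders of growth. Section~\ref{sym} treats symmetric groups.

\section{Preliminaries}\label{pre}

We use the terminology of \cite{Reading} for posets and of \cite{BB} for Coxeter groups.

\subsection*{The cd-index}

We write $\Psi_P$ for the ab-index of $P$, and $\Phi_P$ for the same polynomial written in $\cv=\av+\bv$ and $\dv=\av\bv+\bv\av$. Inequalities between cd-polynomials are coefficientwise, and $[w]\Phi$ is the coefficient of $w$. Reversing all monomials of $\Phi_P$ gives the cd-index $\Phi_P^*$ of the dual poset. Each flag number is a non-negative combination of cd-coefficients. The cd-index of a Bruhat interval is non-negative \cite{Karu}.

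Let $G$ be the derivation with $G(\cv)=\dv$ and $G(\dv)=\dv\cv$. By \cite{ER}, the pyramid and prism operations on polytopes act on cd-indices by
\begin{equation}\label{pyr}
\Pyr f=\cv f+G(f),\qquad \Prism f=\cv f+2G(f).
\end{equation}
Let $T_j$ be the $j$-simplex. The Boolean algebra of rank $j$ has cd-index $\BB_j=\Pyr^{j-1}(1)$, and the prism $T_1\times T_{j-1}$ has cd-index $\PP_j=2\BB_{j+1}-\cv\BB_j$. A dual stacked polytope is obtained from $T_d$ by shaving off $k$ vertices in succession. It has $r+k(r-2)$ vertices, $\binom r2+kd$ faces of codimension two, and cd-index $\St(d,k)=\BB_{d+1}+kG(\BB_d)$. In particular $\St(d,1)=\PP_d$. By \cite[Proposition~7.2]{Reading}, some interval with parameters $(d,k)$ has this cd-index.

Let $C(n,d)$ be the cyclic $d$-polytope with $n$ vertices.

\begin{theorem}[Stanley \cite{StUBT,Stcd}]\label{stanley}
The cd-index of a simplicial $(d-1)$-sphere $\Sigma$ is $\sum_i h_i(\Sigma)\check\Phi^d_i$, where the $\check\Phi^d_i$ are non-negative cd-polynomials which do not depend on $\Sigma$. If $\Sigma$ has at most $n$ vertices, then $h_i(\Sigma)\le h_i(\partial C(n,d))$ for all $i$. Hence $\Phi_\Sigma\le\Phi_{C(n,d)}$.
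\end{theorem}

For a regular CW ball $\Delta$, let $\Psi_\Delta$ be the ab-index of its face poset with a top element adjoined. Put $L(\Delta)=\Psi_\Delta-\Psi_{\partial\Delta}\,\av$.

\begin{theorem}[Ehrenborg and Karu {\cite[Theorems 2.5 and 2.7]{EK}}]\label{EK}
The polynomial $L(\Delta)$ is a non-negative cd-polynomial. Let $\widehat\Omega$ and $\Omega$ be regular CW decompositions of a sphere, with $\widehat\Omega$ subdividing $\Omega$. Let $\widehat\sigma$ be the induced subdivision of a closed cell $\sigma$ of $\Omega$. Then
\[\Phi_{\widehat\Omega}=\Phi_\Omega+\sum_{\sigma\ne\emptyset}L(\widehat\sigma)\,\Phi_{[\sigma,\hat1]}\ \ge\ \Phi_\Omega.\]
\end{theorem}

The flag numbers of a graded poset $P$ are also the coefficients of Ehrenborg's quasisymmetric function \cite{Ehr}
\[F_P=\sum\ \prod_{i\ge1}x_i^{\rank y_i-\rank y_{i-1}}.\]
The sum is over multichains $\hat0=y_0\le y_1\le\cdots$ which eventually equal $\hat1$. One has $F_{P\times P'}=F_PF_{P'}$.

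A \emph{peak} of a sequence $\pi$ of distinct integers is a position $q$ with $\pi_{q-1}<\pi_q>\pi_{q+1}$. The \emph{peak set} of a cd-monomial is the set of degrees of its initial segments which end in $\dv$. If $\pi$ has length $r$, let $w(\pi)$ be the monomial of degree $r-1$ with the same peak set as $\pi$.

\begin{theorem}[Stembridge \cite{Stem}; Billera, Hsiao and van Willigenburg \cite{BHW}]\label{peak}
There are linearly independent quasisymmetric functions $K_w$, indexed by cd-monomials, with the following properties.
\begin{enumerate}
\item[(i)] If $\pi$ and $\pi'$ have disjoint sets of entries, then $K_{w(\pi)}K_{w(\pi')}=\sum_\tau K_{w(\tau)}$, summed over the shuffles $\tau$ of $\pi$ and $\pi'$.
\item[(ii)] If $P$ is Eulerian, then $F_P=\sum_w2^{-1-p(w)}([w]\Phi_P)K_w$, where $p(w)$ is the number of $\dv$'s in $w$.
\end{enumerate}
\end{theorem}

\subsection*{Coxeter groups}

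We may assume that all Coxeter groups have finite rank. In a \emph{universal} Coxeter group, each element has a unique reduced word, and a word is reduced when no two adjacent letters are equal.

Bruhat order is written $\le$, with covers $\lessdot$. Right weak order is written $\le_R$, so $x\le_Ru$ means that $x$ is a prefix of some reduced word for $u$. Equivalently $N(x)\subseteq N(u)$, where $N(x)$ is the set of reflections $t$ with $tx<x$. Roots are taken in the standard geometric representation, with $\langle\gamma,\gamma\rangle=1$. A bounded set contains only finitely many roots; see \cite[Section~2]{HLR}.

\begin{theorem}[Dyer \cite{Dyer90,Dyer91}]\label{dyer}
Let $W'\subseteq W$ be generated by $m$ reflections.
\begin{enumerate}
\item[(i)] $W'$ has a canonical Coxeter structure, whose reflections are the reflections of $W$ lying in $W'$. Its rank is at most $m$, and at most $2$ if the $m$ roots lie in a two-dimensional subspace.
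\item[(ii)] Write $w=w'w_0$, where $w_0$ is the unique shortest element of $W'w$. Then $N_{W'}(w')=N(w)\cap W'$.
\item[(iii)] If the $m$ reflections are the quotients $yx^{-1}$ of the covers $x\lessdot y$ in a maximal chain of $[u,v]$, then $w\mapsto w'$ is an isomorphism from $[u,v]$ onto the Bruhat interval $[u',v']$ of $W'$.
\end{enumerate}
\end{theorem}

By (ii), the map $w\mapsto w'$ preserves $\le_R$ and does not increase length. Moreover, if $t\in W'$ is a reflection and $ty\lessdot y$, then $(ty)'=ty'\lessdot y'$. Indeed, a longer chain from $ty'$ to $y'$ would give a longer chain from $ty$ to $y$.

The \emph{Demazure product} $\delta(Q)$ of a word $Q$ is its value in the monoid defined by the braid relations and the relations $ss=s$, whose elements are identified with those of $W$. One has $\delta(Q)\ge z$ exactly when $Q$ contains a reduced word for $z$. For a set $F$ of positions, $Q\setminus F$ is the word with those letters deleted.

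\begin{theorem}[Knutson and Miller {\cite[Section 3]{KM}}]\label{KM}
Let $Q$ have $n$ letters and let $z<\delta(Q)$. The subword complex $\Delta_z=\{F:\delta(Q\setminus F)\ge z\}$ is a ball of dimension $n-l(z)-1$. Its boundary is $\{F:\delta(Q\setminus F)>z\}$.
\end{theorem}

\section{Triangulating Bruhat spheres}\label{tri}

In this section we prove the bound by cyclic polytopes. We use the map $F\mapsto\delta(Q\setminus F)$, whose fibers were used by Armstrong and Hersh \cite{AH} to find the homotopy type of Bruhat intervals.

Let $Q$ be a reduced word for $v$ and put $\Sigma=\partial\Delta_u$. This is a simplicial $(d-1)$-sphere with at most $n$ vertices. By Theorem~\ref{KM}, the interiors of the balls $\Delta_z$ with $u<z<v$ partition $\Sigma$, and $\partial\Delta_z$ is the union of the $\Delta_y$ with $y>z$. These balls are therefore the closed cells of a regular CW complex $\Omega(Q,u)$, which is subdivided by $\Sigma$. Its face poset, with a top element adjoined, is dual to $[u,v]$. Theorem~\ref{EK} gives
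\begin{equation}\label{decomp}
\Phi_\Sigma^*=\Phi_{[u,v]}+\sum_{u<z<v}\Phi_{[u,z]}\,L(\Delta_z)^*\ \ge\ \Phi_{[u,v]}.
\end{equation}
Together with Theorem~\ref{stanley}, this proves the following.

\begin{theorem}\label{cyclic}
For all $d\ge2$ and $k\ge0$, we have $\MM(d,k)\le\Phi^*_{C(d+k+1,d)}$. \qed
\end{theorem}

For $k=0$ this is Reading's bound, and equality holds. For $k\ge1$, equality holds in the following range of coefficients.

\begin{theorem}\label{stable}
Let $j,k\ge1$ and $n=d+k+1\ge(j+1)(j+k)$. Then for every cd-monomial $w$ of degree $j$,
\[[\cv^{d-j}w]\MM(d,k)=[\cv^{d-j}w]\Phi^*_{C(n,d)}.\]
\end{theorem}

\begin{proof}
In a universal Coxeter group, take $u=s_1\cdots s_k$ and $v=uA_1uA_2\cdots uA_ju$. Here the letters of $u,A_1,\dots,A_j$ are all distinct, each $A_i$ has at least $j+1$ letters, and $l(v)=n$. Deleting at most $j$ letters leaves a copy of $u$ intact and empties no $A_i$. So the resulting word is reduced, lies in $[u,v]$, and determines the deleted set.

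Hence the elements of corank at most $j$ in $[u,v]$ form the same poset as in the Boolean algebra of rank $n$. The same holds for the dual of $C(n,d)$, since $d\ge2j$. The two ab-indices therefore agree in all terms beginning with $\av^{d-j}$.

In a cd-polynomial $\Phi$ of degree $d$, these terms sum to $\av^{d-j}(f+\bv g)$, where $f=\sum_w([\cv^{d-j}w]\Phi)w$ and $g$ is a cd-polynomial. Exchanging $\av$ and $\bv$ turns $f+\bv g$ into $f+\av g$. Thus $f+\bv g$ determines $g$, and hence $f$.
\end{proof}

\section{The dual stacked conjecture}\label{conj}

In this section we determine when the conjectured bound holds.

\begin{theorem}\label{range}
The equality $\MM(d,k)=\St(d,k)$ holds if and only if $d\le3$, or $k=0$, or $k=1$ and $d\le6$.
\end{theorem}

\begin{proof}
If $d\le3$ or $k=0$, all simplicial $d$-polytopes with $n$ vertices have the same $h$-vector. Theorems~\ref{stanley} and~\ref{cyclic} then give the equality.

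If $k=1$ and $d\ge7$, the construction in the proof of Theorem~\ref{stable} applies with $j=2$. It gives an interval with $\binom n2$ elements of corank two, whereas the prism has $\binom n2-1$. The remaining cases are Propositions~\ref{fails} and~\ref{holds} below.
\end{proof}

The next examples are Reading's cyclic words, in a group where one pair of generators commutes.

\begin{proposition}\label{fails}
If $d\ge4$ and $k\ge2$, some interval with parameters $(d,k)$ has more than $r+k(r-2)$ atoms.
\end{proposition}

\begin{proof}
Let $u$ and $v$ be the prefixes of lengths $k$ and $k+r$ of the periodic word $s_1\cdots s_rs_1\cdots s_r\cdots$. Put $(s,t)=(s_2,s_3)$ if $k\equiv1\pmod r$, and $(s,t)=(s_1,s_2)$ otherwise. Then $s$ and $t$ occur in $u$ and $v$ only in factors $st$, and $u$ has $j\ge1$ such factors.

Let $s$ and $t$ commute, and let every other product of two distinct generators have infinite order. The group is the free product of $\langle s,t\rangle$ with $r-2$ groups of order two. The words $u$ and $v$ are reduced, and the normal form of $u$ has $k-j$ syllables.

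We form elements covering $u$ in two ways. First, at one of the $k-j+1$ places between syllables or at an end, insert a generator which does not lie in the free factor of an adjacent syllable. Each letter of $u$ is forbidden at two places, so there are $(k-j+1)r-2k$ choices. Second, replace a syllable $st$ by $sxt$ or $txs$, where $x\ne s,t$ is a generator. There are $2j(r-2)$ choices. The resulting normal forms are distinct: the number of syllables gives the kind of change, and the first syllable which differs from $u$ gives its place.

The word $v$ arises from $u$ by inserting a full period at any chosen place. So $v$ contains every word obtained from $u$ by inserting one letter. Inserting the period just before a syllable $st$ shows that $v$ also contains the words with $txs$. Hence $[u,v]$ has at least
\[(k-j+1)r-2k+2j(r-2)=r+k(r-2)+j(r-4)\]
atoms, and $r\ge5$.
\end{proof}

For example, with $d=4$ and $k=2$, the interval $[st,\,st\,xyz\,st]$ has $12$ atoms, while the conjecture allows $11$. The conjecture also fails in symmetric groups. The product of four copies of the square $[1324,3412]$ is an interval in $S_{16}$ with $d=11$ and $k=4$. It has $4\cdot4+6\cdot16=112$ elements of corank two, while the conjecture allows $110$.

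\begin{proposition}\label{holds}
If $s$ is a generator, $s\le v$ and $4\le l(v)=d+2\le8$, then $\Phi_{[s,v]}\le\PP_d$.
\end{proposition}

\begin{proof}
Let $Q$ be a reduced word for $v$ in which $s$ occurs $m$ times. We use induction on $m$, over all Coxeter groups at once. A set $F$ lies in $\Sigma$ exactly when $Q\setminus F$ contains both $s$ and some other letter. So $\Phi_\Sigma^*$ is the cd-index of $T_{m-1}\times T_{n-m-1}$. If $m\le2$, then \eqref{decomp} gives $\Phi_{[s,v]}\le\PP_d$, with no restriction on $d$. Assume $m\ge3$.

Replace the letters other than $s$ by distinct generators of a universal Coxeter group, obtaining a word $\tilde Q$. The sphere $\Sigma$ does not change. The Demazure monoid of a universal group has no braid relations, so $\delta(\tilde Q\setminus F)$ determines $\delta(Q\setminus F)$. Hence $\Omega(\tilde Q,s)$ subdivides $\Omega(Q,s)$. By Theorem~\ref{EK} we may assume that $Q=\tilde Q$.

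Suppose $Q$ has a factor $sxs$. Change the order of $sx$ from $\infty$ to $3$. Since $x$ occurs only once, the distinct reduced subwords of $Q$ remain reduced and represent distinct elements. So the interval is unchanged. Now $sxs$ can be replaced by $xsx$, and induction applies.

Otherwise $n\ge3m-2$, which forces $m=3$. Up to reversal, $Q$ is then $sAsBs$ with $(|A|,|B|)$ equal to $(2,2)$ or $(2,3)$, or $sAsBsx$ with $|A|=|B|=2$. The third case follows from the first. Indeed, its interval is a pyramid, so its cd-index is at most $\Pyr\PP_5$. This is the cd-index of $[s,sA'sx]$ with $|A'|=5$, which has $m=2$.

It remains to evaluate \eqref{decomp} for $Q=sAsBs$. Put $a=|A|$ and $b=|B|$, so that $a+b=d-1$. An element $z\in(s,v)$ occurs only once as a subword of $Q$, unless it is $sB'$, $sB's$, $A's$ or $sA's$ for a nonempty subword $A'$ of $A$ or $B'$ of $B$. These exceptions occur twice.

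If $z$ occurs once, then $\Delta_z$ is a simplex and $L(\Delta_z)=0$. If $z$ occurs twice, then $\Delta_z$ consists of two simplices glued along a facet with $j=n-l(z)-1$ vertices. Sorting chains by their largest cell gives
\[\Psi_{\Delta_z}=\Psi_{\partial\Delta_z}(\av-\bv)+\BB_j\bv(\av-\bv)+2\BB_{j+1}\bv.\]
Since $\Psi_{\partial\Delta_z}=\PP_j^*=2\BB_{j+1}-\BB_j\cv$, we get $L(\Delta_z)=\BB_j\dv$. If $|B'|=i$, then $\Phi_{[s,sB']}=\BB_i$ and $\Phi_{[s,sB's]}=\PP_i$, and likewise for $A'$. Thus $\Phi_{[s,v]}=\Phi_{T_2\times T_{d-2}}-D_{a,b}$, where
\[D_{a,b}=\sum_{i=1}^{\max(a,b)}\left(\binom ai+\binom bi\right)\left(\BB_i\,\dv\,\BB_{d-i}+\PP_i\,\dv\,\BB_{d-i-1}\right).\]

The $h$-polynomial of simple polytopes is multiplicative, which gives
\[h(T_2\times T_{d-2})=h(T_1\times T_1\times T_{d-2})-h(T_1\times T_{d-1})+h(T_d).\]
By Theorem~\ref{stanley} the cd-indices satisfy the same relation. Using \eqref{pyr}, we find
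\[E_d:=\Phi_{T_2\times T_{d-2}}-\PP_d=\BB_{d+1}-2\cv\BB_d+(\cv^2-2\dv)\BB_{d-1}.\]
We need $E_5\le D_{2,2}$ and $E_6\le D_{2,3}$. The following tables list all nonzero coefficients.
\[\begin{array}{c|cccccc}
&\cv^2\dv\cv&\cv\dv\cv^2&\dv\cv^3&\cv\dv^2&\dv\cv\dv&\dv^2\cv\\ \hline
E_5&1&3&2&4&6&8\\
D_{2,2}&2&6&4&6&8&12
\end{array}\]
{\small
\[\begin{array}{c|ccccccccccc}
&\cv^3\dv\cv&\cv^2\dv\cv^2&\cv\dv\cv^3&\dv\cv^4&\cv^2\dv^2&\cv\dv\cv\dv&\cv\dv^2\cv&\dv\cv^2\dv&\dv\cv\dv\cv&\dv^2\cv^2&\dv^3\\ \hline
E_6&1&4&6&3&5&15&18&12&25&19&26\\
D_{2,3}&1&5&9&5&5&18&21&15&29&24&29
\end{array}\]}
Both inequalities hold.
\end{proof}

No other choice of extremal interval repairs the conjecture.

\begin{corollary}
If $d\ge7$, no interval with parameters $(d,1)$ has cd-index $\MM(d,1)$.
\end{corollary}

\begin{proof}
Such an interval $[s,v]$ would have at least $2d$ atoms, since the prism does. Each atom is $sx$ or $xs$ for a letter $x\ne s$ of $Q$. So $m\le2$, and then $\Phi_{[s,v]}\le\PP_d$. This contradicts Theorem~\ref{range}.
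\end{proof}

\section{Prefixes}\label{prefix}

For $u,a\in W$, put $X(u,a)=\{x: x\le_Ru,\ x\le a\}$. In this section we prove the following bound. Its constant does not depend on the entries of the Coxeter matrix.

\begin{proposition}\label{width}
For each $r$ there is a constant $C=C(r)$ with the following property. If $W$ has rank at most $r$ and $u,a\in W$, then at most $C$ elements $x\in X(u,a)$ have $l(x)\ge l(a)-r$.
\end{proposition}

It is known that $X(u,a)$ has a unique maximal element in Bruhat order \cite[Lemma~3.1]{GG}. We need a version with covers, similar to the chain property of generalized quotients \cite{BW}.

\begin{lemma}\label{top}
At most one element of $X(u,a)$ has no upper Bruhat cover lying in $X(u,a)$.
\end{lemma}

\begin{proof}
Use induction on $l(a)$, the case $a=1$ being trivial. Choose a generator $s$ with $sa<a$. If $su>u$, then $sx>x$ for all $x\le_Ru$. So $X(u,a)=X(u,sa)$ by the lifting property.

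Now let $su<u$, and suppose $x\in X(u,a)$ has $sx>x$. Write $u=xy$ with $l(u)=l(x)+l(y)$. By the exchange condition, $su=x\hat y$, where $\hat y$ is obtained from a reduced word for $y$ by deleting one letter. So $u=sx\hat y$ is a reduced factorization and $sx\le_Ru$. Also $sx\le a$ by lifting. Thus $x$ has the upper cover $sx$ in $X(u,a)$.

Left multiplication by $s$ maps $X(su,sa)$ bijectively onto the remaining elements of $X(u,a)$. It preserves covers, by lifting. The lemma follows by induction.
\end{proof}

Put $\epsilon=1-\cos(\pi/42)$.

\begin{lemma}\label{angles}
There are no three linearly independent roots $\gamma_1,\gamma_2,\gamma_3$ with $1-\epsilon<\langle\gamma_i,\gamma_j\rangle<1$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Suppose there are, and write $\langle\gamma_i,\gamma_j\rangle=\cos\theta_{ij}$ with $0<\theta_{ij}<\pi/42$. Let $V$ be their span. The three reflections generate a subgroup $\Gamma$ of $GL(V)$, which is discrete because it permutes the roots in $V$. The form is positive definite on the span of any two $\gamma_i$. So on $V$ it is positive definite, positive semidefinite of rank two, or of signature $(2,1)$.

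In the first case $\Gamma$ is an irreducible finite reflection group of rank three. In the second it acts on a Euclidean plane as a discrete group generated by the reflections in the sides of a triangle. In both cases, mirrors which meet do so at an angle of at least $\pi/6$, a contradiction.

In the third case the three mirrors bound a compact triangle in the hyperbolic plane. Its inward unit normals are $\pm\gamma_i$. Two of the three signs agree, so one interior angle is $\pi-\theta_{ij}$. Hence the area of the triangle is less than $\pi/42$. But the triangle contains a chamber of $\Gamma$, which is a compact polygon whose angles are submultiples of $\pi$. By the Gauss--Bonnet formula, such a polygon has area at least $\pi(1-\frac12-\frac13-\frac17)=\pi/42$.
\end{proof}

For a fixed group $W$, a bound of the following kind can also be obtained from the finiteness theorem of Brink and Howlett \cite{BH}. We need one which depends only on the rank.

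\begin{lemma}\label{covers}
If $W$ has rank at most $r$ and $y,u\in W$, then at most $\kappa=2(1+4/\epsilon)^r$ elements $x$ satisfy $x\lessdot y$ and $x\le_Ru$.
\end{lemma}

\begin{proof}
Write these elements as $t_1y,\dots,t_my$, where $t_i$ is the reflection with positive root $\gamma_i$.

Apply Theorem~\ref{dyer} to $W'=\langle t_i,t_j\rangle$ with $i\ne j$. The elements $t_iy'$ and $t_jy'$ are distinct, have the same length, and lie below $u'$ in weak order. In the infinite dihedral group, lower weak intervals are chains. So $W'$ is finite, and $|\langle\gamma_i,\gamma_j\rangle|<1$. Also, any three of the $\gamma_i$ are linearly independent, because an element of a dihedral group has at most two lower covers.

The rows of the Gram matrix $(\langle\gamma_i,\gamma_j\rangle)$ span a space of dimension at most $r$, and lie in its unit ball for the maximum norm. By the usual volume argument, this ball is covered by at most $(1+4/\epsilon)^r$ open balls of radius $\epsilon/2$. If rows $i$ and $j$ lie in the same small ball, comparing their $i$th entries gives $\langle\gamma_i,\gamma_j\rangle>1-\epsilon$. By Lemma~\ref{angles}, each small ball contains at most two rows.
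\end{proof}

\begin{proof}[Proof of Proposition~\ref{width}]
By Lemma~\ref{top}, there is an element of $X(u,a)$ which can be reached from every $x\in X(u,a)$ by a chain of Bruhat covers inside $X(u,a)$. If $l(x)\ge l(a)-r$, this chain has at most $r$ steps. By Lemma~\ref{covers} we may take $C=1+\kappa+\dots+\kappa^r$.
\end{proof}

\section{Counting chains}\label{chains}

In this section we bound the numbers of atoms and of maximal chains of an interval. The notation $O_r$ means that the implied constant depends only on $r$.

\begin{theorem}\label{count}
Let $[u,v]$ be an interval of rank $r\ge1$ in any Coxeter group, and let $n=l(v)$. Then $[u,v]$ has $O_r(n)$ atoms and $O_r(n^{\lfloor r/3\rfloor})$ maximal chains.
\end{theorem}

\begin{proof}
By Theorem~\ref{dyer} we may assume that $W$ has rank at most $r$, since passing to $W'$ does not increase $n$. Fix a reduced word $Q=s_1\cdots s_n$ for $v$. Put $v_i=s_1\cdots s_i$ and $t_p=v_pv_{p-1}^{-1}$. The reflections $t_1,\dots,t_n$ are distinct. For $0\le i\le n$, let
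\[X_i=\{x\in X(u,v_i):l(x)\ge i-r\}.\]
By Proposition~\ref{width}, $|X_i|\le C$.

An atom is represented by a reduced subword of $Q$, and deleting some letter $s_p$ of this subword leaves a reduced word for $u$. So the atom is $xs_px^{-1}u$ with $x\in X_{p-1}$. Hence there are at most $Cn$ atoms.

Read from the top, a maximal chain deletes $r$ letters of $Q$ one at a time, with every intermediate word reduced. By the strong exchange condition, the chain determines the deleted positions $p_1<\dots<p_r$. Each set of positions arises from at most $r!$ chains, so it suffices to count the sets which arise. Put $p_0=0$ and $p_{r+1}=n+1$.

\medskip\noindent\emph{Tracks.}
A \emph{track} is a pair $(g,I)$, where $g\in W$ and $I\subseteq\{0,\dots,n\}$ is a maximal nonempty interval of integers such that $g^{-1}v_i\in X_i$ for all $i\in I$. Each integer lies in the intervals of at most $C$ tracks. So there are at most $C(n+1)$ tracks.

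Given a maximal chain, let $x_i\in X_i$ be the product of the undeleted letters among $s_1,\dots,s_i$. For $0\le j\le r$, the element $v_ix_i^{-1}$ has a constant value $g_j$ on the range $p_j\le i<p_{j+1}$. Let $\tau_j=(g_j,I_j)$ be the track whose interval contains this range. The tracks $\tau_0$ and $\tau_r$ do not depend on the chain. Since $g_j=t_{p_j}g_{j-1}$, the tracks $\tau_{j-1}$ and $\tau_j$ determine $p_j$.

Form a binary tree with leaves $p_1,\dots,p_r$ and internal nodes $1,\dots,r-1$, in which node $j$ separates $p_j$ from $p_{j+1}$. The root is the first node $j$ for which $|I_j|$ is largest. The two subtrees are formed in the same way from the nodes on its left and on its right. There are $O_r(1)$ possible trees, so we fix one.

\medskip\noindent\emph{Claim 1. If $j'$ is the parent of node $j$, then $\tau_j$ leaves at most $(2r+3)C$ choices for $\tau_{j'}$.}

Let $h=|I_j|$. The nodes strictly between $j$ and $j'$ are descendants of $j$, so their intervals have size at most $h$. Consecutive intervals $I_i$ and $I_{i+1}$ overlap or abut. So $I_{j'}$ comes within distance $rh$ of $I_j$. Since $|I_{j'}|\ge h$, it contains at least $h$ of the $(2r+3)h$ integers within distance $(r+1)h$ of $I_j$. Each of these integers lies in at most $C$ tracks, and the claim follows.

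\medskip\noindent\emph{Claim 2. For $1\le j\le r-1$, the data $p_{j-1},p_{j+2},g_{j-1},g_{j+1}$ leave at most two choices for $(p_j,p_{j+1})$.}

Let $y$ be the product of the letters of $Q$ strictly between positions $p_{j-1}$ and $p_{j+2}$. Let $z$ be the same product with positions $p_j$ and $p_{j+1}$ omitted. Both are determined by the data, because
\[z=x_{p_{j-1}}^{-1}x_{p_{j+2}-1}=v_{p_{j-1}}^{-1}\,g_{j-1}\,g_{j+1}^{-1}\,v_{p_{j+2}-1}.\]
A factor of a reduced word is reduced. So the two deletions, in the order in which the chain performs them, give a maximal chain of $[z,y]$. This interval has rank two and hence has two maximal chains, each of which determines its deleted positions. This proves the claim.

\medskip\noindent\emph{Choosing the tracks.}
Call a node a \emph{cherry} if both of its children are leaves. We select a set $J$ of cherries. First select every cherry whose parent has exactly three leaves below it. Then split the other cherries into maximal progressions $j,j+2,j+4,\dots$, and select the second, fourth, and so on, in each progression.

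To a selected cherry of the first kind, assign the three leaves below its parent. To a selected cherry $j$ of the second kind, assign the four leaves below $j-2$ and $j$. These sets of leaves are disjoint, so $|J|\le\lfloor r/3\rfloor$.

Every node which is not a cherry has a descendant in $J$. It suffices to check this for a minimal such node. Its children are either a leaf and a cherry, which is then selected, or two cherries $j$ and $j+2$, one of which is selected.

There are $O_r(n^{\lfloor r/3\rfloor})$ choices for the tracks $\tau_j$ with $j\in J$. By Claim~1, there are then $O_r(1)$ choices for the tracks of all nodes which are not cherries. The only tracks still unknown belong to unselected cherries, and any two of these cherries differ by at least three. So every position is now determined, except the children $p_j,p_{j+1}$ of the unselected cherries $j$. For each such $j$ the data of Claim~2 are known. This leaves $O_r(1)$ choices in all.
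\end{proof}

\section{Growth of the coefficients}\label{orders}

In this section we determine the order of growth of every coefficient of $\MM(d,k)$. The coefficient of $\cv^d$ is always $1$.

\begin{theorem}\label{growth}
Fix $d\ge2$ and a cd-monomial $w\ne\cv^d$ of degree $d$. Define $e(w)$ by \eqref{exponent}. Then, as $k\to\infty$,
\[[w]\MM(d,k)=\Theta(k^{e(w)}).\]
The maximum number of elements of an interval with parameters $(d,k)$ is $\Theta(k^{\lfloor r/3\rfloor})$, and so is the maximum number of maximal chains.
\end{theorem}

Let $q_1<\dots<q_p$ be the peak set of $w$, and put $q_0=1$ and $q_{p+1}=r$. Then $\lambda(w)=\max_i(q_{i+1}-q_i+1)$. Write $e=e(w)$, and note that $e\ge1$. The lower bound uses the following lemma.

\begin{lemma}\label{triples}
Some permutation $\pi$ of $\{1,\dots,r\}$ with $w(\pi)=w$ has $e$ disjoint subsequences of length three, in each of which the middle term is the largest.
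\end{lemma}

\begin{proof}
Call $q_1,\dots,q_p$ the peaks. We first find a set $H=\{h_1<\dots<h_e\}$ such that
\begin{enumerate}
\item[(i)] $h_i\ge2i$ and $r+1-h_{e+1-i}\ge2i$ for all $i$;
\item[(ii)] each maximal run of consecutive integers in $H$ contains a peak, and no peak outside $H$ is adjacent to an element of $H$.
\end{enumerate}

Suppose some peak lies in $[e+1,r-e]$. Since $r\ge3e$, it lies in an interval $[a,b]\subseteq[e+1,r-e]$ with $e$ elements. Form $H$ from $[a,b]$ by replacing $a$ with $a-1$ if $a-1$ is a peak, and $b$ with $b+1$ if $b+1$ is a peak. No two peaks are adjacent, so (ii) holds. We have $h_1\ge2$, and $h_i\ge e+i$ for $i\ge2$. This and the symmetric estimate give (i).

Otherwise, some consecutive terms $q=q_j$ and $q'=q_{j+1}$ satisfy $q\le e$ and $q'\ge r-e+1$. Since $\lambda(w)\le r-e$, we have $(q-1)+(r-q')\ge e$. Both summands are less than $e$, so both are positive, and $q$ and $q'$ are peaks. Write $e=e_1+e_2$ with $1\le e_1\le q-1$ and $1\le e_2\le r-q'$. Take
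\[H=[q,q+e_1-1]\cup[q'-e_2+1,q'].\]
The two intervals are disjoint, and (ii) holds. For $i\le e_1$ we have $h_i=q+i-1\ge2i$. For $i>e_1$ we have $h_i=q'-e+i>e+i\ge2i$. This and the symmetric estimate give (i).

Now give $x\in H$ the height $r$ minus its distance to the nearest peak in its run. Give $x\notin H$ the height $0$ minus its distance to the nearest peak. By (ii), each peak is strictly higher than both of its neighbors, and each other position has a strictly higher neighbor. Rank the positions by height, breaking ties arbitrarily. This gives $\pi$ with $w(\pi)=w$, whose $e$ largest values occupy $H$.

Group $h_i$ with the $i$th smallest and the $(e+1-i)$th largest position outside $H$. By (i), these lie to the left and to the right of $h_i$ respectively. The triples are disjoint because $r-e\ge2e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Choose $i$ with $q_{i+1}-q_i+1=\lambda(w)$, and put
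\[R=\{q_1-1,\dots,q_i-1,\ q_{i+1},\dots,q_p\}.\]
The ab-monomial with $\bv$'s in the positions $R$ occurs in the expansion of $w$. By non-negativity, $[w]\Phi_{[u,v]}$ is at most the flag $h$-number of $R$, and hence at most the number of chains with rank set $R$. By Theorem~\ref{count} this is $O_r(n^{\lfloor r/3\rfloor})$.

Such a chain is also determined by a saturated chain from $u$ up to rank $q_i-1$ together with a saturated chain from $v$ down to rank $q_{i+1}$. These have $r-\lambda(w)$ steps in total. Each upward step has $O_r(n)$ choices by Theorem~\ref{count}, and each downward step has at most $n$. So $[w]\Phi_{[u,v]}=O_r(n^{e})$.

For the lower bound, write $k=k_1+\dots+k_e$ with each $k_j\ge\lfloor k/e\rfloor$. There is an interval with parameters $(2,k_j)$ and cd-index $\St(2,k_j)=\cv^2+(k_j+1)\dv$. The product $P$ of these intervals with $r-3e$ intervals of the form $[1,s]$ is a Bruhat interval with parameters $(d,k)$. By Theorem~\ref{peak}(ii),
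\[F_P=\left(\tfrac12K_1\right)^{r-3e}\prod_{j=1}^e\left(\tfrac12K_{\cv^2}+\tfrac{k_j+1}4K_\dv\right).\]
Products of the $K$'s are non-negative integer combinations of $K$'s. By Lemma~\ref{triples} and Theorem~\ref{peak}(i), $K_w$ occurs in $K_1^{r-3e}K_\dv^e$. Hence $[w]\Phi_P\ge2^{-r}\prod_j(k_j+1)\ge2^{-r}(k/e)^e$.

The same product with $\lfloor r/3\rfloor$ polygons has order $k^{\lfloor r/3\rfloor}$ elements. Every element lies on a maximal chain, so the last assertions follow from Theorem~\ref{count}.
\end{proof}

\section{Intervals in symmetric groups}\label{sym}

In this section we answer the question at the end of \cite[Section~6]{Reading}.

\begin{theorem}\label{span}
Every homogeneous cd-polynomial of degree $d$ with integer coefficients is an integer combination of cd-indices of intervals of rank $d+1$ in $S_{d+2}$.
\end{theorem}

We use the fact, which goes back in dual form to Bayer and Billera \cite{BaB}, that iterated pyramids and prisms span. We write the prism as a signed sum of three operations which can be carried out in symmetric groups.

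A \emph{marked poset} $(P,U)$ is a graded poset $P$ together with an upper set $U$ which contains $\hat1$ but not $\hat0$. Let $P^U$ consist of the pairs $(y,J)$ with $y\in P$ and $J\subseteq\{1,2\}$, where $J\ne\emptyset$ if and only if $y\in U$. Order it componentwise. It is graded, and $(y,J)$ has rank $\rank y+\max(|J|-1,0)$. We define four operations on marked posets.
\[\begin{array}{c|c|l}
\text{operation}&\text{new poset}&\text{marked elements}\\ \hline
\mathcal E&P\times\{0,1\}&(y,\eta)\text{ with }\eta=1\\
\mathcal A&P\times\{0,1\}&(y,\eta)\text{ with }\eta=1\text{ or }y\in U\\
\mathcal T&P^U&(y,J)\text{ with }1\in J\\
\mathcal Z&P^U&(y,J)\text{ with }J\ne\emptyset
\end{array}\]
Say that $(P,U)$ is \emph{realized in $S_m$} if it is isomorphic to an interval $[u,v]$ of $S_m$, marked by $\{y:y(1)\ne u(1)\}$.

\begin{proposition}\label{realize}
If $(P,U)$ is realized in $S_m$, then its images under $\mathcal E$, $\mathcal A$ and $\mathcal T$ are realized in $S_{m+1}$.
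\end{proposition}

\begin{proof}
We use one-line notation. Recall that $y\le z$ if and only if $R_y(i,j)\ge R_z(i,j)$ for all $i$ and $j$, where $R_y(i,j)=\#\{a\le i:y(a)\le j\}$.

For $\mathcal E$, let $y^+=(1,y(1)+1,\dots,y(m)+1)$. For $\mathcal A$, let $y^+=(y(1),m+1,y(2),\dots,y(m))$. In both cases $y\mapsto y^+$ is an isomorphism from $[u,v]$ onto $[u^+,v^+]$. Let $s=(1\,2)$. Then $u^+s>u^+$ and $v^+s>v^+$. Comparing first entries shows that $u^+s\not\le v^+$. By \cite[Proposition~5.2]{Reading}, these conditions imply that $(y,\eta)\mapsto y^+s^\eta$ is an isomorphism from $P\times\{0,1\}$ onto $[u^+,v^+s]$. In both cases the marking is the required one.

For $\mathcal T$, let $p=u(1)$. Consider all pairs $(y,J)$ with $y\in S_m$ and $y(1)\ge p$, where $J\ne\emptyset$ exactly when $y(1)>p$. Define $y^J\in S_{m+1}$ as follows. Add $1$ to each entry of $y$ greater than $p$. Then insert $p+1$ in the first place if $1\notin J$, and in the second place if $1\in J$. Finally, if $J=\{1\}$, exchange the values $p$ and $p+1$.

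This is a bijection onto the set of $x\in S_{m+1}$ with $x(1)\ge p+1$ and $\min(x(1),x(2))\in\{p,p+1\}$. Both $x(1)$ and this minimum weakly increase along Bruhat order, so the set is order-convex.

The first entry of $y^J$ is $y(1)+1$ if $1\in J$, and $p+1$ otherwise. For $i\ge1$,
\[R_{y^J}(i+1,j)=\begin{cases}
R_y(i,j)&\text{if }j<p,\text{ or if }j=p\text{ and }2\in J,\\
R_y(i,j-1)+1&\text{if }j>p,\text{ or if }j=p\text{ and }2\notin J.
\end{cases}\]
Since $R_y(i,p-1)+1\ge R_y(i,p)$, the relations $y\le z$ and $J\subseteq J'$ imply $y^J\le z^{J'}$. Conversely, suppose $y^J\le z^{J'}$. The columns $j\ne p$ give $y\le z$. Also, $1\in J$ exactly when $y^J(1)>p+1$, and $2\in J$ exactly when $R_{y^J}(2,p)=0$. So $J\subseteq J'$. Hence $[u^\emptyset,v^{\{1,2\}}]$ realizes $\mathcal T(P,U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{span}]
For a marked poset, write $F_P=\sum_i\phi_i$, where $\phi_i$ collects the multichains whose first marked term is $y_i$. Put $\xi_i=x_i+x_{i+1}+\cdots$.

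A multichain in $P\times\{0,1\}$ is a multichain in $P$ together with the time $a$ at which $\eta$ becomes $1$. Its weight is multiplied by $x_a$. A multichain in $P^U$ is a multichain in $P$, first marked at some time $j$, together with the times $a$ and $b$ at which $1$ and $2$ enter $J$. These satisfy $\min(a,b)=j$, and the weight is multiplied by $x_ax_b/x_j$. So the four operations replace $\phi_i$ by
\begin{align*}
\mathcal E&:\ x_i\sum_j\phi_j,&\mathcal A&:\ \xi_i\phi_i+x_i\sum_{j>i}\phi_j,\\
\mathcal T&:\ \xi_i\phi_i+x_i\sum_{j<i}\phi_j,&\mathcal Z&:\ (2\xi_i-x_i)\phi_i.
\end{align*}
They act linearly on the sequence $(\phi_i)$, and as linear maps they satisfy
\[\mathcal Z=\mathcal A+\mathcal T-\mathcal E.\]

If every element except $\hat0$ is marked, then $\mathcal A$ and $\mathcal Z$ give the pyramid and the prism, again with every element except $\hat0$ marked. Start from the two-element chain, which is realized in $S_2$. By the identity above and Proposition~\ref{realize}, every word of length $d$ in $\Pyr$ and $\Prism$, applied to $1$, is an integer combination of cd-indices of intervals of rank $d+1$ in $S_{d+2}$.

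Finally, consider the additive group generated by all words in $\Pyr$ and $\Prism$ applied to $1$. By \eqref{pyr}, it is closed under $G$ and under left multiplication by $\cv$. Since $\dv f=G(\cv f)-\cv G(f)$, it is also closed under left multiplication by $\dv$. So it contains every cd-monomial.
\end{proof}

\end{document}
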